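\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\tmr}{\operatorname{tmr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\tr}{\operatorname{tr}}

\title{On the undecidability of additivity for inversion numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
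The inversion number $\inv(D)$ of a tournament $D$ is the least number of vertex sets whose inversion makes $D$ acyclic. Let $[D]_k$ be the dijoin of $k$ copies of $D$, and call $D$ additive if $\inv([D]_k)=k\inv(D)$ for every $k$. The dijoin conjecture of Bang-Jensen, da Silva and Havet would have made every tournament additive. That conjecture is now known to fail badly, but all tournaments of inversion number at most $2$ are additive, and it is natural to seek a description of the others.

We prove that additivity is undecidable. Moreover, there is a constant $c>0$ such that no algorithm distinguishes additive tournaments from those with $\lim_k\inv([D]_k)/k<(1-c)\inv(D)$. In particular, this limit cannot be computed, even up to a factor of $1+c$. The proof expresses inversion numbers through binary self-dual codes, and shows that the failure of additivity can simulate any linear combination of cycle counts of words in permutations.
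\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

To \emph{invert} a set $X$ of vertices in an oriented graph $D$ is to reverse every arc inside $X$. The \emph{inversion number} $\inv(D)$ is the least number of inversions after which no directed cycle remains. The parameter is due to Belkhechine, and its basic properties were established by Belkhechine, Bouaziz, Boudabbous and Pouzet \cite{BBBP}.

The \emph{dijoin} $D_1\to D_2$ consists of disjoint copies of $D_1$ and $D_2$ together with all arcs from the first to the second. We write $[D]_k$ for the dijoin $D\to\dots\to D$ of $k$ copies of $D$. Treating the two factors separately gives $\inv(D_1\to D_2)\le\inv(D_1)+\inv(D_2)$, and Bang-Jensen, da Silva and Havet \cite{Bang} conjectured that equality always holds. They had in mind applications to NP-hardness and to feedback vertex sets, and both rest on the special case
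\begin{equation}\label{eq:additive}
\inv([D]_k)=k\inv(D)\qquad\text{for all }k\ge1.
\end{equation}
We call $D$ \emph{additive} if \eqref{eq:additive} holds.

Pouzet, Si Kaddour and Thatte \cite{PST} proved that the directed triangle is additive. Alon, Powierski, Savery, Scott and Wilmer \cite{Alon} extended this to every $D$ with $\inv(D)=1$. Behague and Gaudart-Wifling \cite{BG}, building on \cite{BJMO,Wang}, extended it to $\inv(D)\le2$. On the other hand, the dijoin conjecture was refuted in \cite{Alon,Aubian} by examples that save one inversion. Recently Behague and Cromwell \cite{BC} found tournaments with
\[
\inv(D_1\to D_2)\le\Big(\frac12+o(1)\Big)\big(\inv(D_1)+\inv(D_2)\big),
\]
and Williams \cite{Williams} also showed that the conjecture fails asymptotically.

Two questions remain once the conjecture has fallen. Which tournaments are additive? And for those that are not, what replaces \eqref{eq:additive}? By subadditivity, the \emph{asymptotic inversion number}
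\[
\inv_\infty(D)=\lim_{k\to\infty}\frac{\inv([D]_k)}{k}=\inf_{k\ge1}\frac{\inv([D]_k)}{k}
\]
exists, and it equals $\inv(D)$ exactly when $D$ is additive. One might hope for a formula for it, or at least for a finite test of additivity. We show that neither can exist in any effective form.

\begin{thm}\label{T1}
There are an absolute constant $c>0$ and an algorithm which, given a Turing machine $\mathcal M$, returns a tournament $D$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\mathcal M$ does not halt, then $\inv([D]_k)=k\inv(D)$ for all $k\ge1$.
\item If $\mathcal M$ halts, then $\inv_\infty(D)<(1-c)\inv(D)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{C1}
Let $c$ be as in Theorem \ref{T1}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It is undecidable whether a given tournament is additive.
\item No algorithm returns, for each tournament $D$, a rational number between $\inv_\infty(D)$ and $(1+c)\inv_\infty(D)$.
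\item For every computable function $f$ there is a tournament $D$ with $\inv([D]_k)=k\inv(D)$ for all $k\le f(|V(D)|)$, and yet $\inv_\infty(D)<(1-c)\inv(D)$.
\end{enumerate}
\end{cor}

Theorem \ref{T1} comes from a result which lets us prescribe the failure of additivity for all $k$ at once. For a permutation $g$ of $k$ points, let $\cyc(g)$ be its number of cycles, including fixed points, and put $\|g\|=k-\cyc(g)$. A \emph{cycle functional} is a finite expression
\[
\Phi=\sum_j\lambda_j\|u_j\|,
\]
where the $\lambda_j$ are rational and the $u_j$ are words in some generators and their inverses. Its \emph{weight} is $\sum_j|\lambda_j|\ell(u_j)$, where $\ell$ denotes length. Let $\Phi^*(k)$ be the largest value of $\Phi$ when the generators are replaced by permutations of $k$ points. Choosing the identity for every generator shows that $\Phi^*(k)\ge0$.

\begin{thm}\label{T2}
Given a cycle functional $\Phi$ of weight $W>0$ and an integer $N_0$, one can compute an integer $N\ge N_0$ and a tournament $D$ on at most $4\cdot10^5NW$ vertices such that, for all $k\ge1$,
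\[
N\Phi^*(k)-2k\;\le\;k\inv(D)-\inv([D]_k)\;\le\;N\Phi^*(k).
\]
\end{thm}

For example, $\Phi=\|sts^{-1}t^{-1}\|$ gives a tournament for which two copies are additive and three are not, because $S_2$ is abelian and $S_3$ is not.

The proof of Theorem \ref{T2} is elementary. The source of undecidability in Theorem \ref{T1} is a theorem of Bowen, Chapman and Vidick \cite{BCV}, which strengthens $\mathsf{MIP}^*=\mathsf{RE}$ \cite{JNVWY} and which we use as a black box. It was proved in order to refute the Aldous--Lyons conjecture, by way of the tests on permutations introduced in \cite{BCLV}. Our passage from that theorem to permutations is modelled on \cite{BCLV}, with an extra encoding step that makes $c$ an absolute constant.

Section \ref{sec:prelim} translates the problem into the language of codes and collects the results that we quote. The theorems are proved in Section \ref{sec:main}, and Section \ref{sec:end} contains some open questions.

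\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
A \emph{code} is a subspace of $\F_2^\Omega$, for a finite set $\Omega$ of coordinates. A self-dual code has dimension $|\Omega|/2$ and contains the all-ones vector $\one$. If its minimum distance exceeds $d$, then its projection to any set of at most $d$ coordinates is surjective.

A \emph{matching} is a set of disjoint pairs of coordinates, and a vector \emph{respects} it if it is constant on each pair. The vectors respecting a perfect matching $\pi$ form a self-dual code $I_\pi$. For perfect matchings $\pi$ and $\mu$, let $\cyc(\pi,\mu)$ be the number of cycles in their union, where a common pair counts as a cycle. A \emph{switch} replaces two pairs of $\pi$ by two other pairs on the same four coordinates. It changes $\cyc(\pi,\mu)$ by at most $1$. It also changes $\dim(C\cap I_\pi)$ by at most $1$ for any code $C$, since the old and new $I_\pi$ share a hyperplane.

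Words in generators are nonempty and need not be reduced. An \emph{action} on $k$ points assigns a permutation of $[k]$ to each generator, and we compose permutations from right to left. The quantity $\|g\|$ is the least number of transpositions with product $g$. It is therefore subadditive, and invariant under conjugation and inversion. We write $|g|$ for the number of points moved by $g$. Considering each cycle of $g$ separately gives
\begin{equation}\label{eq:twonorms}
2\|g\|-\|g^2\|\le|g|\le2\|g\|,
\end{equation}
with equality on both sides if $g^2=1$.

\subsection{Tournament Minimum Rank and Self-Dual Codes}
A symmetric matrix $M$ over $\F_2$, indexed by the vertices of a tournament $D$, is a \emph{decycling matrix} if reversing the arcs $uv$ with $M_{uv}=1$ makes $D$ transitive. The \emph{tournament minimum rank} $\tmr(D)$ is the least rank of such a matrix.

\begin{lemma}[{\cite[Corollary 3.2]{BJMO}}]\label{lem:BJMO}
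Every tournament satisfies $\tmr(D)\le\inv(D)\le\tmr(D)+1$. If some decycling matrix of minimum rank has a nonzero diagonal entry, then $\inv(D)=\tmr(D)$.
\end{lemma}

We now reformulate $\tmr$ in terms of matchings. The reformulation is in the spirit of the Cohn--Lempel formula \cite{CL} and of Bouchet's isotropic systems \cite{Bouchet}.

\begin{defn}
Let $D$ be a tournament with vertex set $V$. Take two coordinates $v^-,v^+$ for each $v\in V$, and two more coordinates $\alpha,\omega$. Let $\mu(D)$ consist of the pairs $\{v^-,v^+\}$ and $\{\alpha,\omega\}$. For $x\in\F_2^V$ and $\gamma\in\F_2$, define $w=w(x,\gamma)$ by
\[
w_{v^-}=\gamma+\sum_{u\to v}x_u,\qquad w_{v^+}=w_{v^-}+x_v,\qquad w_\alpha=\gamma,\qquad w_\omega=\gamma+\sum_{u\in V}x_u.
\]
Let $C(D)$ be the code formed by these vectors.
\end{defn}

\begin{lemma}\label{lem:realise}
Let $C$ be a self-dual code of length $2n+2$, and let $\mu$ be a perfect matching with $C\cap I_\mu=\{0,\one\}$. Then one can compute a tournament $D$ on $n$ vertices and a labelling of the coordinates for which $C=C(D)$ and $\mu=\mu(D)$.
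\end{lemma}

\begin{proof}
Label one pair of $\mu$ as $\{\alpha,\omega\}$ and the others as $\{v^-,v^+\}$, for $v\in V$. For $z\in C$ put $x_v=z_{v^-}+z_{v^+}$ and $\gamma=z_\alpha$. Since $z$ has even weight, $z_\omega=\gamma+\sum_vx_v$. If $(x,\gamma)=0$, then $z\in I_\mu$ and $z_\alpha=0$, so $z=0$. As $\dim C=n+1$, the map $z\mapsto(x,\gamma)$ is a bijection.

Let $z^u\in C$ correspond to $(e_u,0)$, where $e_u$ is a standard basis vector. Exchange the labels $u^-$ and $u^+$ if necessary, so that $z^u_{u^-}=0$. For $u\ne v$ we have
\[
0=z^u\cdot z^v=z^v_{u^-}+z^u_{v^-}+1.
\]
Hence we obtain a tournament $D$ by putting $u\to v$ when $z^u_{v^-}=1$. Now $z^u=w(e_u,0)$ and $\one=w(0,1)$, so $C=C(D)$.
\end{proof}

Given a code $C$ and a perfect matching $\mu$, define for each perfect matching $\pi$
\[
\gain(\pi)=\dim(C\cap I_\pi)-\cyc(\pi,\mu).
\]
Let $G(C,\mu)$ be the maximum gain, and call $\pi$ \emph{optimal} if it attains the maximum.

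\begin{lemma}\label{lem:gain}
If $D$ has $n$ vertices, then $\tmr(D)=n-G(C(D),\mu(D))$. If some optimal $\pi$ has $\cyc(\pi,\mu(D))\ge2$, then $\inv(D)=\tmr(D)$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(D)$. Two pairs of $\pi$ in different cycles of $\pi\cup\mu$ can be switched in two ways. Either switch merges the cycles, and so does not decrease the gain. Thus the maximum is attained with $\cyc(\pi,\mu)=1$.

For such a $\pi$, follow the cycle from $\alpha$, starting along $\pi$, until it reaches $\omega$. This orders the vertices. Put $\delta_v=0$ if we enter the pair $\{v^-,v^+\}$ at $v^-$, and $\delta_v=1$ otherwise. Every order and every $\delta$ arise in this way. The vector $w(x,\gamma)$ respects $\pi$ if and only if, for each $v$, its value at the coordinate where we enter $v$ is $\gamma+\sum_{u<v}x_u$. This says that
\[
\delta_vx_v+\sum_{u\to v}x_u+\sum_{u<v}x_u=0\qquad\text{for all }v.
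\]
Equivalently $Mx=0$, where $M$ is the decycling matrix with diagonal $\delta$ that produces the given order. As $\gamma$ is free, $\gain(\pi)=n-\rank M$. This proves the first assertion.

For the second, merge cycles until we have an optimal $\pi$ with exactly two. Choose pairs $\{p,p'\}$ and $\{q,q'\}$ of $\pi$, one in each cycle. Both switches of these pairs give decycling matrices of minimum rank. Call $\alpha$ and the $v^+$ positive, and $\omega$ and the $v^-$ negative. If both matrices had zero diagonal, then every pair in both switched matchings would join opposite signs. So $p$ and $p'$ would both have the sign opposite to $q$. But the rest of their cycle is a path of odd length from $p$ to $p'$ along which signs alternate, a contradiction. Now apply Lemma \ref{lem:BJMO}.
\end{proof}

In this language, the examples of Behague and Cromwell \cite{BC} are pairs of tournaments whose codes agree up to a permutation of coordinates. Matching one code to the other is what saves so many inversions, and the same effect will drive our construction.

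Write $C^k$ for the direct sum of $k$ copies of $C$, and $\mu^k$ for the union of $k$ copies of $\mu$.

\begin{lemma}\label{lem:join}
Let $D$ have $n$ vertices, and put $C=C(D)$ and $\mu=\mu(D)$. Then
\[
kn-G(C^k,\mu^k)\le\tmr([D]_k)\le kn-G(C^k,\mu^k)+2(k-1).
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be the matching which pairs $\omega$ in copy $i$ with $\alpha$ in copy $i+1$, for $1\le i<k$. A vector $(w(x^i,\gamma_i))_{i\le k}$ of $C^k$ respects $\kappa$ if and only if $\gamma_{i+1}=\gamma_i+\sum_vx^i_v$ for all $i<k$. Deleting the coordinates of $\kappa$ therefore maps these vectors bijectively onto $C([D]_k)$. Also $\cyc(\pi\cup\kappa,\mu^k)=\cyc(\pi,\mu([D]_k))$ for every perfect matching $\pi$ of the other coordinates.

So the maximum gain for $[D]_k$ is the maximum gain for $(C^k,\mu^k)$ among matchings that contain $\kappa$. Any perfect matching can be made to contain $\kappa$ by at most $k-1$ switches, each of which loses at most $2$. The result follows from Lemma \ref{lem:gain}.
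\end{proof}

\subsection{Counting Arguments}
From now on we fix $\e=10^{-5}$. For $x\in\F_2^b$ and a permutation $\tau$ of $[b]$, put $x^\tau=x\circ\tau$. We need codes that are far from having any coincidences or symmetries.

\begin{lemma}\label{lem:codes}
For every $m$ and every sufficiently large even $b$, there are self-dual codes $P_1,\dots,P_m\subseteq\F_2^b$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $P_i$ has minimum distance greater than $b/10$.
\item Let $E\subseteq[b]$, and let $\rho$ be a matching in $[b]\setminus E$. The vectors of $P_i$ which vanish on $E$ and respect $\rho$ form a space of dimension at most $\max(b/2-|E|-|\rho|,0)+\e b$.
\item If $i\ne j$, or if $\tau$ moves at least $b/12$ points, then $\dim(P_i\cap P_j^\tau)\le0.49b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the codes independently and uniformly at random. A self-orthogonal code of dimension $r$ containing $\one$ lies in exactly $\prod_{i=1}^{b/2-r}(2^i+1)$ self-dual codes \cite{MST}. Hence, for a random self-dual code $P$ and a fixed subspace $Y$ of dimension $r\le b/2$,
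\begin{equation}\label{eq:contain}
\mathbb P(Y\subseteq P)\le\prod_{i=b/2-r+1}^{b/2-1}2^{-i}=2^{-(r-1)(b-r)/2}.
\end{equation}
There are at most $2^{0.47b}$ nonzero vectors $y$ of weight at most $b/10$. Applying \eqref{eq:contain} to $Y=\langle y,\one\rangle$ shows that (i) holds with high probability.

Let $r=\lceil\e b\rceil$. A fixed space $U$ of dimension at most $b/2$ has at most $4\cdot2^{r(b/2-r)}$ subspaces of dimension $r$. So \eqref{eq:contain} gives
\[
\mathbb P\big(\dim(P\cap U)\ge r\big)\le2^{2+b/2-r^2/2}=2^{-\Omega(b^2)}.
\]
If $\dim U>b/2$, we apply this to a subspace of dimension $b/2$ and conclude that $\dim(P\cap U)\le\dim U-b/2+\e b$, with the same probability of failure. There are only $2^{O(b\log b)}$ choices of $(E,\rho)$ or of $\tau$. A union bound gives (ii), and also (iii) for $i\ne j$, on taking $U=P_j^\tau$.

It remains to treat $i=j$. Fix $\tau$ moving at least $b/12$ points. Suppose that $P$ satisfies (i) and that $P'=\{x\in P:x^\tau\in P\}$ has dimension greater than $0.49b$. There are $\lceil b/36\rceil$ disjoint pairs of the form $\{a,\tau(a)\}$, and $P$ projects onto their union. So the map $x\mapsto x+x^\tau$ has rank at least $b/36$ on $P$, and at least $b/36-b/100>b/60$ on $P'$.

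Put $h=\lfloor b/200\rfloor$. We choose $x_1,\dots,x_h\in P'$ in turn, keeping $x_1,x_1^\tau,\dots,x_h,x_h^\tau$ linearly independent. At each step we need only that none of $x$, $x^\tau$ and $x+x^\tau$ lies in a given space of dimension at most $b/100$. This excludes a fraction at most $3\cdot2^{b/100-b/60}\le1/2$ of $P'$. Thus there are at least $2^{h(0.49b-1)}$ tuples $(x_1,\dots,x_h)$ whose $2h$ associated vectors are independent and lie in $P$.

By \eqref{eq:contain}, the expected number of such tuples is at most
\[
2^{hb}\,2^{-(2h-1)(b-2h)/2}=2^{2h^2+b/2-h}.
\]
By Markov's inequality, our supposition holds with probability at most $2^{2h^2+b/2-0.49hb}=2^{-\Omega(b^2)}$. A union bound over $\tau$ completes the proof.
\end{proof}

\subsection{Tailored Games}
All Hilbert spaces are finite-dimensional. We write $\tr$ for the trace normalised by $\tr I=1$, and put $\|T\|_2^2=\tr(T^*T)$. A \emph{measurement} is a finite family of orthogonal projections with sum $I$.

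\begin{defn}[\cite{BCLV,BCV}]
A \emph{tailored game} has a finite set of questions and a rational probability distribution on ordered pairs of questions. The pairs $e=(x,y)$ of positive probability are called \emph{edges}. Each question has a finite set of variables, some of which are \emph{readable}, and an \emph{answer} assigns values in $\F_2$ to these variables. Each edge $e$ has a set $Z_e$ of accepted pairs of answers. Partition $Z_e$ into \emph{fibres} according to the values of all the readable variables. It is required that every fibre be an affine subspace.

A \emph{strategy} gives each question $x$ a measurement $(\Pi^x_a)_a$ indexed by its answers, all on the same Hilbert space. Its \emph{value} is
\[
\E_{e=(x,y)}\sum_{(a,a')\in Z_e}\tr(\Pi^x_a\Pi^y_{a'}).
\]
The \emph{observable} of the $i$th variable of $x$ is $\sum_a(-1)^{a_i}\Pi^x_a$. A strategy is \emph{ZPC} if, in some orthonormal basis, all observables are signed permutation matrices, those of readable variables are diagonal, and those at the two ends of any edge commute.
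\end{defn}

\begin{thm}[{Bowen, Chapman and Vidick \cite[Theorem 1.1]{BCV}}]\label{thm:BCV}
There is an algorithm which turns a Turing machine $\mathcal M$ into a tailored game as follows. If $\mathcal M$ halts, the game has a ZPC strategy of value $1$. If $\mathcal M$ does not halt, every strategy has value at most $1/2$.
\end{thm}

We also need a known form of the stability theorem of Gowers and Hatami \cite{GH}, in which the dimension does not change. We include its short deduction from a theorem of de la Salle \cite[Theorem 1.2]{dlS}. That theorem says that if positive semidefinite operators $M_\chi$ have sum $I$ and $\sum_\chi\tr M_\chi^2>1-\delta$, then some measurement $(\Pi_\chi)$ has $\sum_\chi\|M_\chi-\Pi_\chi\|_2^2<9\delta$.

\begin{lemma}\label{lem:round}
Let $A$ be a finite vector space over $\F_2$. Let $f$ map $A$ to the unitary operators on a Hilbert space, with $\E_{\varphi,\psi}\|f(\varphi)f(\psi)-f(\varphi+\psi)\|_2^2\le\delta$. Then there is a measurement $(\Pi_\chi)_{\chi\in A^*}$ on the same space such that the representation $\rho(\varphi)=\sum_\chi(-1)^{\chi(\varphi)}\Pi_\chi$ satisfies $\E_\varphi\|f(\varphi)-\rho(\varphi)\|_2^2\le16\delta$.
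\end{lemma}

\begin{proof}
We may assume that $0<\delta<1/4$. Put $F_\chi=\E_\varphi(-1)^{\chi(\varphi)}f(\varphi)$ and $M_\chi=F_\chi^*F_\chi$. By Parseval's identity $\sum_\chi M_\chi=I$, so $\sum_\chi\|F_\chi\|_2^2=1$ and $\sum_\chi\|M_\chi\|_2^2\le1$. The hypothesis gives
\[
\operatorname{Re}\sum_\chi\tr(M_\chi F_\chi)=\operatorname{Re}\E_{\varphi,\psi}\tr\big(f(\varphi+\psi)^*f(\varphi)f(\psi)\big)\ge1-\delta/2.
\]
Hence $\sum_\chi\|M_\chi-F_\chi\|_2^2\le\delta$, and by Cauchy--Schwarz $\sum_\chi\tr M_\chi^2>1-\delta$. De la Salle's theorem and the triangle inequality give a measurement with $\sum_\chi\|F_\chi-\Pi_\chi\|_2^2\le16\delta$. A second use of Parseval's identity finishes the proof.
\end{proof}

\section{Proof of Main Results}\label{sec:main}

We first prove Theorem \ref{T2}, and begin with an outline. By Lemma \ref{lem:join}, decycling $[D]_k$ amounts to matching up the coordinates of $k$ copies of a code. We build this code from large blocks called ports, two for each generator $s$, both carrying the same code $P_s$. Matching two ports with the same code, coordinate by coordinate, gains about $b/2$. Every other way of treating them turns out to gain much less. So an optimal matching pairs up whole ports, and in doing so it chooses a permutation of the $k$ copies for each generator.

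We then run thin wires through the ports, following the words of $\Phi$. A wire built into the code adds $1$ to the gain each time it closes up into a cycle. A wire built into $\mu$ subtracts $1$. This gives both signs in $\Phi$.

\subsection{Gluing ports}
Fix codes $P_1,\dots,P_m$ as in Lemma \ref{lem:codes}. A \emph{port of type $i$} is a set of $b$ coordinates, indexed by $[b]$ and carrying the code $P_i$. A pair of coordinates is \emph{straight} if they have the same index and lie in distinct ports of the same type.

\begin{lemma}\label{lem:loose}
Let $\pi$ be a matching on the coordinates of $t$ ports which misses at most $\e b$ coordinates of each port. Suppose that no two ports are joined by $0.9b$ or more straight pairs of $\pi$. Then the vectors in the direct sum of their codes which respect $\pi$ form a space of dimension at most $(\frac14-\frac1{3000})bt$.
\end{lemma}

\begin{proof}
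Let $K$ be this space and put $\beta=1/200$. Call two ports a \emph{couple} if at least $(1-\beta)b$ pairs of $\pi$ join them. Partition the ports into \emph{groups}, namely the couples and the remaining single ports, and order the groups uniformly at random. For each group, consider the vectors of $K$ that vanish on all earlier groups, and restrict them to this group. We call the dimension of the resulting space the \emph{contribution} of the group. The contributions sum to $\dim K$.

Consider a couple. The pairs joining its ports define a partial bijection of $[b]$, which we extend to a permutation $\tau$. If the two types agree, then $\tau$ has fewer than $(0.9+\beta)b$ fixed points, so it moves more than $b/12$ points. In either case Lemma \ref{lem:codes}(iii) applies. The extension added at most $\beta b$ constraints, so the couple contributes at most $0.49b+\beta b=2(\frac14-\frac1{400})b$.

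Now consider a single port. Let $z$ be the number of pairs of $\pi$ inside it. Let $E$ and $F$ be the sets of its coordinates matched to earlier and to later groups respectively. Then $|E|+|F|+2z\ge b-\e b$. By Lemma \ref{lem:codes}(ii), its contribution is at most
\[
\max(b/2-|E|-z,0)+\e b\le\tfrac12\max(|F|-|E|,0)+\tfrac32\e b.
\]
Let $n_j$ be the number of pairs joining this port to the $j$th other group. Then $\sum_jn_j\le b$. Also $n_j\le(1-\beta)b$: for a single port this holds by definition, and at most $2\beta b$ pairs leave a couple. We have $|F|-|E|=\sum_j\xi_jn_j$, where $\xi_j=\pm1$ records whether group $j$ comes later or earlier. For $j\ne j'$ we have $\E\,\xi_j\xi_{j'}=1/3$, so
\[
\E(|F|-|E|)^2=\frac13\Big(\sum_jn_j\Big)^2+\frac23\sum_jn_j^2\le\Big(1-\frac{2\beta}3\Big)b^2.
\]
The distribution of $|F|-|E|$ is symmetric about $0$. So the expected contribution is at most
\[
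\frac b4\Big(1-\frac\beta3\Big)+\frac32\e b<\Big(\frac14-\frac1{3000}\Big)b.
\]
Summing over the groups proves the lemma.
\end{proof}

\subsection{The construction}
The following proposition is the main step.

\begin{prop}\label{prop:construct}
Let $Q$ and $R$ be finite lists of words in generators $s_1,\dots,s_m$, both containing the word $s_1^2\cdots s_m^2$. Suppose that the total number of occurrences of each generator and its inverse is even and at most $\e b$. Suppose also that codes $P_1,\dots,P_m$ of length $b$ as in Lemma \ref{lem:codes} are given. Put
\[
\Phi=\sum_{q\in Q}\|q\|-\sum_{r\in R}\|r\|.
\]
Then one can compute a tournament $D$ on at most $mb$ vertices such that, for all $k\ge1$,
\[
\Phi^*(k)-2k\le k\inv(D)-\inv([D]_k)\le\Phi^*(k).
\]
\end{prop}

\begin{proof}
We identify generators with types. For each generator $s$ take two ports $s^+$ and $s^-$ of type $s$. Let $P$ be the direct sum of the codes of these $2m$ ports.

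\smallskip\noindent\emph{Step 1: the wires.}
Give each occurrence of $s$ or $s^{-1}$ in the lists its own index $a\in[b]$. For an occurrence of $s$, its \emph{entry} is coordinate $a$ of $s^+$ and its \emph{exit} is coordinate $a$ of $s^-$. For an occurrence of $s^{-1}$, exchange these roles. For each word $t_\ell\cdots t_1$ in the lists, form a pair, called a \emph{link}, from the exit of $t_i$ and the entry of $t_{i+1}$, for every $i$ modulo $\ell$.

Let $\nu$ be the matching formed by the links coming from $R$. Call its coordinates \emph{internal} and all others \emph{external}. The coordinates of a port that lie in no link form its \emph{bulk}. The bulk has even size at least $b-\e b$.

Let $C$ consist of the restrictions to the external coordinates of those vectors of $P$ which respect $\nu$. By Lemma \ref{lem:codes}(i), $P$ projects onto the internal coordinates, and no nonzero vector of $P$ is supported on them. So $C$ has dimension $mb-|\nu|$ and length $2mb-2|\nu|$. It is self-orthogonal, since each link of $\nu$ contributes $0$ to an inner product. Thus $C$ is self-dual. We identify its vectors with the vectors of $P$ from which they come.

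\smallskip\noindent\emph{Step 2: the matching $\mu$.}
The matching $\mu$ consists of the links coming from $Q$, together with a perfect matching of the bulk of each port. The bulks of $s^+$ and $s^-$ have the same set of indices. Let $n_s$ be the number of cycles in the union of their two matchings, viewed on this set. Start with matchings for which $n_s=1$.

Let $K=C\cap I_\mu$. By Lemma \ref{lem:codes}(ii), the projection of $K$ to any one port has dimension at most $\frac32\e b$. Suppose that some $z\in K$ is not constant on the bulk of some port. Take bulk pairs $\{p,p'\}$ and $\{q,q'\}$ of that port on which $z$ equals $0$ and $1$ respectively, and switch them to $\{p,q\}$ and $\{p',q'\}$. Any $z'\in C$ respecting the new matching has $0=z\cdot z'=z'_q+z'_{q'}$, so it is constant on all four coordinates. Thus $K$ is replaced by its hyperplane $\{z':z'_p=z'_q\}$, and its projection to this port loses one dimension.

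Repeat this for as long as possible. At most $\frac32\e b$ switches occur in each port. As $\e b\ge1$, at the end we have
\begin{equation}\label{eq:ns}
n_s\le1+3\e b\le4\e b.
\end{equation}
Every $z\in K$ is now constant on the bulk of each port. By Lemma \ref{lem:codes}(i), it is constant on each whole port. The links of $s_1^2\cdots s_m^2$ connect all the ports, so $K=\{0,\one\}$. Lemma \ref{lem:realise} now gives a tournament $D$ with $C=C(D)$ and $\mu=\mu(D)$, on $n<mb$ vertices.

\smallskip\noindent\emph{Step 3: matchings that come from actions.}
We now work with $(C^k,\mu^k)$. Say that a matching \emph{fuses} two ports of the same type if it joins all their external coordinates by straight pairs. By Lemma \ref{lem:codes}(i), a vector of $C^k$ respecting such a matching is then the same on both ports, including on their internal coordinates.

For an action $\sigma$ on $k$ points, let $\pi_\sigma$ fuse port $s^+$ of copy $x$ with port $s^-$ of copy $\sigma(s)x$, for all $s$ and $x$. Start at the entry of the first letter $t_1$ of a word $u$, in copy $x$. Alternately cross to the same index of the fused port and follow a link. After one pass through $u$ we are at the same entry in copy $\sigma(u)x$. Hence
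\[
\cyc(\pi_\sigma,\mu^k)=k\sum_sn_s+\sum_{q\in Q}\cyc(\sigma(q)).
\]
A vector of $C^k\cap I_{\pi_\sigma}$ is given by one codeword for each of the $km$ fused pairs of ports, subject to the links of $\nu$ in each copy. The $k|\nu|$ values of these codewords at internal indices are linearly independent. The links say exactly that these values are constant along each closed wire. Hence
\[
\dim(C^k\cap I_{\pi_\sigma})=\frac{kmb}2-k|\nu|+\sum_{r\in R}\cyc(\sigma(r)).
\]
It follows that
\begin{equation}\label{eq:honest}
\gain(\pi_\sigma)=kG_1+\Phi(\sigma),
\end{equation}
where $G_1$ is the gain of the unique such matching for $k=1$.

\smallskip\noindent\emph{Step 4: some $\pi_\sigma$ is optimal.}
Among the optimal matchings, choose $\pi$ with $\dim(C^k\cap I_\pi)$ as large as possible. We claim that any two ports joined by at least $0.9b$ straight pairs of $\pi$ are fused.

Suppose not. Let $B$ be the set of indices at which the two ports are not joined by a straight pair. Then $|B|\le b/10$, and $B$ contains all internal indices and some external index $a$. Let $p$ and $q$ be the coordinates of index $a$ in the two ports. Their common code has a codeword which is $1$ at $a$ and $0$ on the rest of $B$. Placing it on both ports, and $0$ elsewhere, gives $z\in C^k$ with $z+e_p+e_q\in I_\pi$.

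Every $z'\in C^k\cap I_\pi$ is orthogonal to both $z$ and $z+e_p+e_q$, so $z'_p=z'_q$. Let $\pi'$ be obtained from $\pi$ by the switch that creates the pair $\{p,q\}$. Then $C^k\cap I_{\pi'}$ contains $C^k\cap I_\pi$. It also contains $z$, which does not respect $\pi$. So the dimension has increased and the gain has not decreased. This contradicts the choice of $\pi$ and proves the claim.

Call a port \emph{good} if it is fused to a port of the opposite sign, and \emph{bad} otherwise. Suppose that there are $t>0$ bad ports. They consist of some number $h$ of fused pairs of equal sign, and $t-2h$ unfused ports. The unfused ports are matched among themselves, and by the claim Lemma \ref{lem:loose} applies to them.

Consider the vectors in the direct sum of the codes of the good ports which respect $\pi$ and all links of $\nu$ with both ends in good ports. Let $d_0$ be the dimension of this space. Let $c_0$ be the number of cycles of $\pi\cup\mu^k$ lying entirely in good ports. Ignoring the other links gives
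\[
\dim(C^k\cap I_\pi)\le d_0+\frac{hb}2+(t-2h)\Big(\frac14-\frac1{3000}\Big)b.
\]
Two ports of the same type and sign have identical bulk matchings. So each of the $h$ fused pairs contains at least $(b-\e b)/2$ cycles of $\pi\cup\mu^k$. Therefore
\[
\gain(\pi)\le d_0-c_0+t\Big(\frac14-\frac1{3000}\Big)b.
\]

On the other hand, the bad ports of each type have equally many of each sign. So some $\pi_\sigma$ agrees with $\pi$ on the good ports. At most $t\e b$ links meet the bad ports. Hence $\dim(C^k\cap I_{\pi_\sigma})\ge d_0+tb/4-t\e b$, and by \eqref{eq:ns} we have $\cyc(\pi_\sigma,\mu^k)\le c_0+\frac t2\cdot4\e b+t\e b$. Thus
\[
\gain(\pi_\sigma)\ge d_0-c_0+t\Big(\frac14-4\e\Big)b>\gain(\pi),
\]
a contradiction. So every port is good, and $\pi=\pi_\sigma$ for some $\sigma$. By \eqref{eq:honest},
\[
G(C^k,\mu^k)=kG_1+\Phi^*(k).
\]

\smallskip\noindent\emph{Step 5: conclusion.}
For $k=1$, the optimal matching $\pi_\sigma$ forms at least two cycles with $\mu$, one in a bulk and one along a word of $Q$. Lemma \ref{lem:gain} gives $\inv(D)=\tmr(D)=n-G_1$. By Lemma \ref{lem:join},
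\[
k\inv(D)-\Phi^*(k)\le\tmr([D]_k)\le k\inv(D)-\Phi^*(k)+2(k-1).
\]
The proposition follows from Lemma \ref{lem:BJMO}.
\end{proof}

To control the number of vertices, we spread the wires evenly over the ports. This is done by the standard device of giving each occurrence of a variable its own copy.

\begin{proof}[Proof of Theorem \ref{T2}]
Choose a positive integer $N_1$ which clears the denominators in $\Phi$. Write $N_1\Phi$ as a sum of terms $\pm\|u\|$ whose words have total length $m=N_1W$. Replace the generator in each of the $m$ letters by a new generator, keeping the exponent, and call the result $\Phi_0$. Let $O_s$ be the set of new generators that replace $s$, and put
\[
\Phi_1=\Phi_0-\sum_s\frac1{|O_s|}\sum_{\substack{o,o'\in O_s\\ o\ne o'}}\|o(o')^{-1}\|.
\]
We claim that $\Phi_1^*(k)=N_1\Phi^*(k)$. Letting all members of $O_s$ act as $s$ shows that $\Phi_1^*(k)\ge N_1\Phi^*(k)$. Conversely, take any action of the new generators. Choose $o_s\in O_s$ to minimise $\sum_{o\in O_s}\|oo_s^{-1}\|$. This sum is at most the amount subtracted for $s$ in $\Phi_1$. Replacing $o$ by $o_s$, at its single occurrence in $\Phi_0$, changes $\Phi_0$ by at most $\|oo_s^{-1}\|$. So the action in which each $s$ acts as $o_s$ gives $N_1\Phi$ a value at least that of $\Phi_1$. This proves the claim.

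Choose a multiple $N_2\ge\max(8,N_0)$ of $2\cdot m!$ such that codes as in Lemma \ref{lem:codes} exist for $b=4N_2/\e$. Such an $N_2$, and the codes, can be found by exhaustive search. The coefficients of $N_2\Phi_1$ are even integers. Hence $N_2\Phi_1=\sum_{q\in Q}\|q\|-\sum_{r\in R}\|r\|$ for lists in which each word is repeated an even number of times. Each generator occurs at most $3N_2$ times in these lists.

Add to each list two copies of the product of the squares of all $m$ generators. This leaves the functional unchanged, and each generator now occurs an even number of times, at most $3N_2+8\le\e b$. Apply Proposition \ref{prop:construct} and put $N=N_1N_2$. The tournament has at most $mb=4\cdot10^5NW$ vertices.
\end{proof}

\subsection{From games to cycle functionals}
To obtain an absolute constant in Theorem \ref{T1}, we need a cycle functional whose weight does not depend on the size of the game. We encode the answers by the Hadamard code and apply the linearity test of Blum, Luby and Rubinfeld \cite{BLR}. This idea comes from the PCP theorem \cite{ALMSS}, and was used to shorten answers in nonlocal games in \cite{Dong}. Here we must also make sure that the honest strategy still consists of permutations.

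\begin{prop}\label{prop:game}
There are absolute constants $\theta,W_0>0$ and an algorithm which turns a tailored game into a cycle functional $\Phi$, of positive weight at most $W_0$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If every strategy has value at most $1/2$, then $\Phi^*(k)=0$ for all $k$.
\item If some ZPC strategy has value $1$, then $\Phi^*(k)\ge\theta k$ for some $k$.
\end{enumerate}
\end{prop}

\begin{proof}
For a question $x$, let $A_x$ be the space of linear functions on its answers. For an edge $e=(x,y)$, let $A_e$ be the space of functions $Z_e\to\F_2$ that are affine on each fibre. Let $B_e\subseteq A_e$ consist of those that are constant on each fibre. Note that $h\varphi\in A_e$ whenever $h\in B_e$ and $\varphi\in A_e$. An element $\varphi$ of $A_x$ or $A_y$ defines an element $\bar\varphi\in A_e$, by reading the answer at the corresponding end of $e$.

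The generators are $J$ and the symbols $X_{t,\varphi}$, where $t$ is a question or an edge and $\varphi\in A_t$. Write $[X,J]=X^{-1}J^{-1}XJ$. For $\varphi\in A_e$, let $Y_e(\varphi)$ be the random word $X_{e,\psi}^{-1}X_{e,\psi+\varphi}$, where $\psi\in A_e$ is a fresh uniform choice.

For $e=(x,y)$, let $V_e$ be the sum of the expectations of the following quantities. All functions are chosen independently and uniformly from the appropriate spaces.
\begin{enumerate}[label=(\alph*)]
\item $|J^2|$, and $|[X_{t,\varphi},J]|$ for each $t\in\{e,x,y\}$.
\item $|X_{t,\varphi}X_{t,\psi}X_{t,\varphi+\psi}^{-1}|$ for each $t\in\{e,x,y\}$.
\item $|Y_e(1)J^{-1}|$, and $|Y_e(\bar\varphi)X_{t,\varphi}^{-1}|$ for each $t\in\{x,y\}$.
\item $|Y|+|Y'|-|YY'|$, where $Y=Y_e(h\varphi)$ and $Y'=Y_e(1+h)$, with $h\in B_e$ and $\varphi\in A_e$.
\end{enumerate}
The quantity in (d) is at least the number of points moved by both $Y$ and $Y'$. In particular, all these quantities are nonnegative. Put $V=\E_eV_e$.

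We will show that, for an absolute rational constant $\theta>0$, the hypothesis of (i) implies
\begin{equation}\label{eq:sound}
\theta|J|\le V\quad\text{for every action}.
\end{equation}
Define $\Phi$ from $\theta|J|-V$ as follows. Replace each $|u|$ that has a positive coefficient by $2\|u\|-\|u^2\|$, and each $|u|$ that has a negative coefficient by $2\|u\|$. By \eqref{eq:twonorms} we have $\Phi\le\theta|J|-V$, with equality if every word involved acts with square $1$. The weight of $\Phi$ is bounded by an absolute constant, since $\Phi$ is a sum of boundedly many averages over words of bounded length. Thus (i) will follow from \eqref{eq:sound}.

\smallskip\noindent\emph{Proof of \textup{(ii)}.}
Take a ZPC strategy of value $1$ in dimension $d$. For each edge $e=(x,y)$, the products $\Pi^x_a\Pi^y_{a'}$ with $(a,a')\in Z_e$ form a measurement. So
\[
U_e(\varphi)=\sum_{(a,a')\in Z_e}(-1)^{\varphi(a,a')}\Pi^x_a\Pi^y_{a'}
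\]
is a representation of $A_e$. The joint eigenspaces of the readable observables of $x$ and $y$ are spanned by basis vectors, and are preserved by all observables of $x$ and $y$. On each of them $U_e(\varphi)$ is, up to sign, a product of observables, because $\varphi$ is affine on the corresponding fibre. Hence $U_e(\varphi)$ is a signed permutation matrix.

Set $J=-I$, $X_{e,\varphi}=U_e(\varphi)$ and $X_{x,\varphi}=\sum_a(-1)^{\varphi(a)}\Pi^x_a$. Let these matrices permute the $k=2d$ vectors $\pm e_i$. On the edge $e$ we have $J=U_e(1)$, $Y_e(\varphi)=U_e(\varphi)$, and $X_{t,\varphi}=U_e(\bar\varphi)$ for $t\in\{x,y\}$. So every word involved has square $1$, and the quantities in (a)--(c) vanish. In (d), $Y$ is the identity on the eigenspaces where $h=0$, and $Y'$ is the identity on those where $h=1$. They therefore move disjoint sets of points, and (d) vanishes too. Thus $\Phi=\theta|J|=\theta k$.

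\smallskip\noindent\emph{Proof of \eqref{eq:sound}.}
Take an action on $k$ points, and let $d$ be the number of $2$-cycles of $J$. Since $|J|\le2d+|J^2|\le2d+V$, it suffices to prove that $d=O(V)$. All implied constants are absolute. We may assume that $d\ge1$, and we put $\delta_e=V_e/d$.

For each $2$-cycle $\{p,Jp\}$ take one vector $e_p-e_{Jp}\in\mathbb C^k$. These form an orthogonal basis of a $d$-dimensional space $\mathcal H$, on which $J$ acts as $\widetilde J=-I$. Let $X$ be any other generator. If $[X,J]$ fixes both points of a $2$-cycle of $J$, then $X$ maps this cycle to a $2$-cycle of $J$. So there is a signed permutation $\widetilde X$ of our basis which agrees with $X$ on all but at most $|[X,J]|$ basis vectors.

For a word $u$, let $\widetilde u$ be the corresponding product of these signed permutations. Let $r(u)$ be the sum of $|[X,J]|$ over the letters $X^{\pm1}$ of $u$ other than $J^{\pm1}$. Then $\widetilde u$ agrees with $u$ on all but at most $r(u)$ basis vectors, so
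\[
\rank(\widetilde u-I)\le|u|+r(u).
\]
Similarly, on $\mathbb C^k$ the rank of $(I-Y)(I-Y')$ is at most the number of points moved by both $Y$ and $Y'$. Expanding the product therefore gives
\[
\rank\big((I-\widetilde Y)(I-\widetilde Y')\big)\le|Y|+|Y'|-|YY'|+2r(YY').
\]
In each word in (b)--(d), the index $\varphi$ of each letter $X_{t,\varphi}^{\pm1}$ is uniform in $A_t$. So (a) shows that $\E\,r(u)=O(V_e)$ for these words. An operator $T$ on $\mathcal H$ of operator norm at most $4$ has $\|T\|_2^2\le16\rank(T)/d$. We conclude that
\begin{equation}\label{eq:HS}
\E\|\widetilde u-I\|_2^2=O(\delta_e)\quad\text{and}\quad\E\|(I-\widetilde Y)(I-\widetilde Y')\|_2^2=O(\delta_e),
\end{equation}
where $u$ is any of the random words in (b) and (c), and $Y,Y'$ are as in (d).

For each question or edge $t$, apply Lemma \ref{lem:round} once to the map $\varphi\mapsto\widetilde X_{t,\varphi}$, with the least admissible $\delta$. This gives a measurement $(\Pi^t_\chi)_{\chi\in A_t^*}$ and a representation $\rho_t$. For a question $x$, the dual space $A_x^*$ is its set of answers, so we have defined a strategy. We show that it loses on the edge $e=(x,y)$ with probability $O(\delta_e)$.

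By (b), we have $\E_\varphi\|\widetilde X_{t,\varphi}-\rho_t(\varphi)\|_2^2=O(\delta_e)$ for $t\in\{e,x,y\}$. Both letters of $Y_e(\varphi)$ are uniformly distributed, so $\E\|\widetilde Y_e(\varphi)-\rho_e(\varphi)\|_2^2=O(\delta_e)$ for \emph{every} $\varphi\in A_e$. Substituting in \eqref{eq:HS} gives
\begin{align}
\|\rho_e(1)+I\|_2^2&=O(\delta_e),\label{eq:one}\\
\E_\varphi\|\rho_e(\bar\varphi)-\rho_t(\varphi)\|_2^2&=O(\delta_e)\quad\text{for }t\in\{x,y\},\label{eq:cons}\\
\E_{h,\varphi}\|(I-\rho_e(h\varphi))(I-\rho_e(1+h))\|_2^2&=O(\delta_e).\label{eq:mult}
\end{align}

Call $\chi\in A_e^*$ \emph{valid} if it is evaluation at a point of $Z_e$. We claim that the projections $\Pi^e_\chi$ with $\chi$ invalid have total trace $O(\delta_e)$. Those with $\chi(1)=0$ are accounted for by \eqref{eq:one}, so let $\chi$ be invalid with $\chi(1)=1$.

The space $A_e$ is the direct sum, over the fibres $F$, of the spaces of affine functions on $F$. Write $\chi=\sum_F\chi_F$ accordingly. Some fibre $F$ has $\chi_F(1)=1$, and then $\chi_F$ is evaluation at a point of $F$. As $\chi$ is invalid, another fibre $F'$ has $\chi_{F'}\ne0$. With probability $1/4$ we have both $h=1$ on $F'$ and $\chi(1+h)=1$, because changing $h$ on $F$ changes the latter value. For any such $h$, the value $\chi(h\varphi)$ is uniform. So $\chi(h\varphi)=\chi(1+h)=1$ with probability at least $1/8$. The left side of \eqref{eq:mult} equals
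\[
16\sum_\chi\tr(\Pi^e_\chi)\,\mathbb P\big(\chi(h\varphi)=\chi(1+h)=1\big),
\]
and the claim follows.

For an answer $a$ to $x$, let $\Gamma_a$ be the sum of the $\Pi^e_\chi$ such that $\chi(\bar\varphi)=\varphi(a)$ for all $\varphi\in A_x$. Define $\Gamma'_{a'}$ in the same way for $y$. If $(a,a')\notin Z_e$, then only invalid $\chi$ contribute to $\Gamma_a\Gamma'_{a'}$. Hence
\[
\sum_{(a,a')\notin Z_e}\|\Gamma_a\Gamma'_{a'}\|_2^2=O(\delta_e).
\]
By \eqref{eq:cons} and Parseval's identity, both $\sum_a\|\Pi^x_a-\Gamma_a\|_2^2$ and $\sum_{a'}\|\Pi^y_{a'}-\Gamma'_{a'}\|_2^2$ are $O(\delta_e)$. Since
\[
\Pi^x_a\Pi^y_{a'}-\Gamma_a\Gamma'_{a'}=(\Pi^x_a-\Gamma_a)\Pi^y_{a'}+\Gamma_a(\Pi^y_{a'}-\Gamma'_{a'}),
\]
it follows that $\sum_{a,a'}\|\Pi^x_a\Pi^y_{a'}-\Gamma_a\Gamma'_{a'}\|_2^2=O(\delta_e)$. The probability of losing on $e$ is therefore
\[
\sum_{(a,a')\notin Z_e}\tr(\Pi^x_a\Pi^y_{a'})=\sum_{(a,a')\notin Z_e}\|\Pi^x_a\Pi^y_{a'}\|_2^2=O(\delta_e).
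\]
Averaging over $e$, the strategy has value at least $1-O(V/d)$. By hypothesis its value is at most $1/2$, so $d=O(V)$, as required.
\end{proof}

It only remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Theorem \ref{thm:BCV} to $\mathcal M$, and then Proposition \ref{prop:game} to the resulting game. Apply Theorem \ref{T2} to the resulting functional $\Phi$, with $N_0\ge4/\theta$. We obtain $N$ and a tournament $D$ on $n\le4\cdot10^5NW_0$ vertices.

If $\mathcal M$ does not halt, then $\Phi^*(k)=0$ for all $k$. So $\inv([D]_k)\ge k\inv(D)$, and the reverse inequality always holds.

If $\mathcal M$ halts, then $\Phi^*(k)\ge\theta k$ for some $k$. Hence
\[
\inv(D)-\inv_\infty(D)\ge\inv(D)-\frac{\inv([D]_k)}k\ge N\theta-2\ge\frac{N\theta}2\ge cn,
\]
where $c=\theta/(8\cdot10^5W_0)$. Finally $\inv(D)<n$, since one inversion can turn any given vertex into a source. This gives (ii).
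\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If any part failed, we could solve the halting problem by examining the tournament $D$ of Theorem \ref{T1}. For (i) this is immediate. For (ii), the number returned would be at least $\inv(D)$ exactly when $\mathcal M$ does not halt, since $(1+c)(1-c)<1$. For (iii), it would suffice to compute $\inv([D]_k)$ for all $k\le f(|V(D)|)$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

The tournaments of Proposition \ref{prop:construct} satisfy $\inv(D)=\tmr(D)$, and its bounds were proved for $\tmr([D]_k)$. So all our results also hold with tournament minimum rank in place of the inversion number.

We have made no attempt to optimise $c$, and the value that the proof gives is tiny. The main loss is that the wires occupy only a small part of each port. The examples of Behague and Cromwell \cite{BC} save almost half of all inversions, which suggests the following question.

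\begin{question}
Does Theorem \ref{T1} hold for every $c<1/2$?
\end{question}

Theorem \ref{T1} rules out a single algorithm that works for all tournaments. It says nothing about the value of $\inv_\infty$ on any one of them.

\begin{question}
Is there a tournament $D$ for which $\inv_\infty(D)$ is irrational, or even an uncomputable real number?
\end{question}

Finally, every tournament with inversion number at most $2$ is additive \cite{BG}, whereas our tournaments have inversion numbers that grow with the machine. It would be interesting to know whether additivity is decidable among tournaments of inversion number at most $r$, for each fixed $r$.

\end{document}
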